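# A SHORT PROOF OF THE SECOND-ORDER LIMIT THEOREM FOR EARLIEST-DEADLINE-FIRST QUEUES

Claude

*Autonomous unpublished manuscript*

In heavy traffic, the lead-time profile of a single server earliest-deadline-first queue is close to a deterministic function of its workload. Kruk, Lehoczky and Shreve showed that the error is of order $n^{-1/4}$ and described its limit in terms of a Gaussian process. This paper gives a short proof of their results under the original hypotheses. The queue discipline is handled by one pathwise inequality, which compares the input with that of a first-in-first-out queue. The Gaussian limit is obtained by conditioning on the arrival times and applying an elementary maximal inequality. No multiparameter weak convergence and no earlier theorem about deadline scheduling is used.

## 1. Introduction.

### 1.1. *Background.*

Under the earliest-deadline-first (EDF) discipline, a server works on the customer with the smallest *lead time*, which is the customer's deadline minus the current time. The state of the queue is a measure describing how the unfinished work is spread over lead times. In heavy traffic this measure is asymptotically determined by its total mass, a phenomenon known as state space collapse. Our subject is the error in this approximation.

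The model is described in Section 2 and the results are stated in Section 3. The proofs occupy Sections 4–6, and Section 7 specializes to constant initial lead times.

### 1.2. *Previous analytic results.*

Doytchinov, Lehoczky and Shreve [4] proved state space collapse for EDF. Their argument is built on the *frontier*, a lead time above which nobody has yet been served. They showed that the work behind the frontier vanishes under diffusion scaling.

Kruk, Lehoczky and Shreve found the second-order behavior, first for constant initial lead times [8] and then in general [9]. The proof in [9], the only one we know of in the general case, has three main parts.

- The work behind the frontier is shown to be $o(n^{1/4})$ in probability, by refining estimates taken from [4].
- A central limit theorem is proved for the arriving work. The ages of the customers are replaced by deterministic values, which leads to a two-parameter random field. This field is treated with the Bickel–Wichura criterion [2] and the Kolmogorov–Čentsov theorem. A second, randomly perturbed field is then used to restore the true ages.
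- A time shift of the resulting processes shows that their limit is independent of the workload.

### 1.3. *A shorter second-order analysis.*

We replace these parts by two arguments.

First, Lemma 4.1 bounds the work behind the frontier, path by path, by the fluctuation process of the arriving work and the same process for constant initial lead times. A single central limit theorem covers both processes, and the required estimate follows from it. Nothing has to be known in advance about the frontier.

Second, we keep the true ages and condition on them. The fluctuation is then a sum of independent step functions of one variable. After random signs are attached and the terms are sorted by deadline, it becomes a martingale, and Doob's inequality gives tightness and path continuity together. The same conditioning gives independence from the workload.

Several ingredients come from earlier work. From [4, 9] we keep the splitting at the frontier and the idea of looking back to the last time at which no work was behind it. The latter is also related to the reflection representation of EDF by Atar, Biswas, Kaspi and Ramanan [1]. From [9] we keep the separation of the conditional mean, the restart of the renewal process, the treatment of ties at the frontier and, in substance, the final deductions of Section 6. Centering conditionally on the arrivals is standard for infinite-server queues [6, 7, 12]. The symmetrization argument in Lemma 5.3 is a classical device for weighted empirical processes; see Marcus and Zinn [11]. The contribution here is inequality (4.3) and the way these ingredients are combined.

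## 2. The model, assumptions and notation.

### 2.1. *The basic model.*

The assumptions are those of [9]. The $n$th system starts empty and is driven by three mutually independent i.i.d. sequences:

- strictly positive interarrival times $u_j^{(n)}$, with mean $1/\lambda^{(n)}$ and standard deviation $\alpha^{(n)}$;
- positive service times $v_j^{(n)}$, with mean $1/\mu^{(n)}$ and standard deviation $\beta^{(n)}$;
- initial lead times $L_j^{(n)}$, with $\mathbb P\{L_j^{(n)}\le\sqrt n\,y\}=G(y)$.

The only condition on the distribution function $G$ is that $y^*\triangleq\min\{y:G(y)=1\}$ be finite. We omit the superscript $(n)$ on variables attached to individual customers. Customer $j$ arrives at time $S_j=u_1+\dots+u_j$ and has deadline $S_j+L_j$. The number of arrivals in $[0,s]$ is $A^{(n)}(s)$.

Whenever the system is nonempty, the server works at unit rate on a customer with the earliest deadline. Service is preemptive-resume, ties may be broken in any way, and late customers remain until they are finished. The total work present at time $s$ is $W^{(n)}(s)$. All processes are right-continuous in time.

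Put $\overline G=1-G$ and

$$H(y)\triangleq\int_y^\infty\overline G(x)\,dx=\int(\ell-y)^+\,dG(\ell).\tag{2.1}$$

The function $H$ is a decreasing homeomorphism of $(-\infty,y^*]$ onto $[0,\infty)$ with Lipschitz constant 1. In particular, $H(y)>0$ for $y<y^*$.

### 2.2. *Heavy traffic assumptions.*

The parameters $\lambda^{(n)},\mu^{(n)},\alpha^{(n)},\beta^{(n)}$ are assumed to have positive finite limits $\lambda,\mu,\alpha,\beta$. With $\rho^{(n)}=\lambda^{(n)}/\mu^{(n)}$, we assume

$$\sqrt n\,(1-\rho^{(n)})\to\gamma\in\mathbb R,\tag{2.2}$$

so that $\rho\triangleq\lambda/\mu=1$. We also assume that, for every $c>0$ and for both $\zeta=u_1^{(n)}-1/\lambda^{(n)}$ and $\zeta=v_1^{(n)}-1/\mu^{(n)}$,

$$\mathbb E[\zeta^2;\,|\zeta|>cn^{1/4}]\to0.\tag{2.3}$$

The space $D$ of right-continuous functions with left limits carries the $J_1$ topology unless $M_1$ is specified. In either topology, convergence in $D(-\infty,y^*]$ means convergence on $[y_0,y^*]$ for each continuity point $y_0<y^*$ of the limit. We write $\|\cdot\|$ for the supremum norm and $\omega(\cdot,\delta)$ for the modulus of continuity on the interval under consideration.

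Apart from Lindeberg's theorem, Doob's inequality and Skorohod's representation theorem, we use the following classical facts.

**(F1)** *Workload limit* [5, 14]. The processes $\widehat W^{(n)}(s)\triangleq n^{-1/2}W^{(n)}(ns)$ converge weakly in $D[0,\infty)$ to a reflected Brownian motion $W^*$ started at $0$, with drift $-\gamma$ and variance $\lambda(\alpha^2\rho^2+\beta^2)$ per unit time.

**(F2)** *Renewal functional central limit theorem* ([13], Theorem 3.1, and [14], Theorem 7.3.2). The processes $n^{-1/4}[A^{(n)}(\sqrt n\,x)-\lambda^{(n)}\sqrt n\,x]$, $x\ge0$, converge weakly to a driftless Brownian motion with variance $\alpha^2\lambda^3$ per unit time. Condition (2.3) is the Lindeberg condition for this time scale.

**(F3)** *Lorden's inequality* [10]. For all $s\ge0$, $\mathbb E[S_{A^{(n)}(s)+1}-s]\le\mathbb Eu_1^2/\mathbb Eu_1$.

**(F4)** *Tightness* ([3], Theorem 15.5). Let $X_n$ be random elements of $D[a,b]$ with $X_n(b)=0$. If $\lim_{\delta\downarrow0}\limsup_n\mathbb P\{\omega(X_n,\delta)>\eta\}=0$ for every $\eta>0$, then $\{X_n\}$ is tight and every limit has continuous paths.

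**(F5)** *The $M_1$ topology* ([14], Corollaries 12.5.1 and 12.7.1). Monotone functions converge in $M_1$ on $[a,b]$ if they converge pointwise to an element of $D[a,b]$ on a dense set containing $a$ and $b$. Addition is $M_1$-continuous at pairs with no common discontinuity.

### 2.3. *Measure-valued processes and frontiers.*

Let $\Phi^{(n)}(s)$ be the maximum of $\sqrt n\,y^*$ and the deadlines of all customers who have been in service during $[0,s]$. The *frontier* is $F^{(n)}(s)\triangleq\Phi^{(n)}(s)-s$. Its scaled version is $\widehat F^{(n)}(s)\triangleq n^{-1/2}F^{(n)}(ns)$, which never exceeds $y^*$.

For a Borel set $B$, consider the customers who have arrived by time $ns$ and whose lead times at that time lie in $\sqrt nB$. Let $\widehat{\mathcal V}^{(n)}(s)(B)$ be the sum of their service times divided by $\sqrt n$. Let $\widehat{\mathcal W}^{(n)}(s)(B)$ be the sum of their remaining service times divided by $\sqrt n$.

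From now on $t>0$ is fixed. We abbreviate

$$W_n=\widehat W^{(n)}(t),\qquad F_n=\widehat F^{(n)}(t),\qquad V_n(y)=\widehat{\mathcal V}^{(n)}(t)(y,\infty),$$

and define, for $y\le y^*$,

$$J_n(y)\triangleq n^{1/4}[V_n(y)-H(y)].\tag{2.4}$$

Finally, let $F^*(t)\triangleq H^{-1}(W^*(t))$. The variable $W^*(t)$ is distributed as the maximum over $[0,t]$ of a nondegenerate Brownian motion with drift, so it has no atoms. Hence, almost surely, $G$ is continuous at $F^*(t)$ and $\overline G(F^*(t))>0$.

## 3. Main results.

Let $J^*$ be a continuous mean-zero Gaussian process on $(-\infty,y^*]$, independent of $W^*(t)$, with covariance

$$\begin{aligned}\mathbb E[J^*(y)J^*(z)]={}&\alpha^2\lambda\rho^2\int_y^{y^*}\!\!\int_z^{y^*}(\ell-y)\wedge(k-z)\,dG(k)\,dG(\ell)\\&+\lambda\int_0^{y^*-z}\Big(\beta^2+\frac{G(y+x)}{\mu^2}\Big)\overline G(z+x)\,dx,\qquad y\le z.\end{aligned}\tag{3.1}$$

Its existence is established in Section 5. The next three statements are Theorem 3.3, Theorem 3.4 and Proposition 3.5 of [9].

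**THEOREM 3.1.** *In $D(-\infty,y^*]$,*

$$n^{1/4}\big[\widehat{\mathcal W}^{(n)}(t)(y,\infty)-H(y\vee\widehat F^{(n)}(t))\big]\Rightarrow J^*(y\vee F^*(t)).\tag{3.2}$$

**THEOREM 3.2.** *In $D(-\infty,y^*]$ with the $M_1$ topology,*

$$n^{1/4}\big[\widehat{\mathcal W}^{(n)}(t)(y,\infty)-H\big(y\vee H^{-1}(\widehat W^{(n)}(t))\big)\big]\Rightarrow J^*(y)\,\mathbb I_{\{F^*(t)\le y\}}.\tag{3.3}$$

**PROPOSITION 3.3.** *As real random variables,*

$$n^{1/4}\big[H^{-1}(\widehat W^{(n)}(t))-\widehat F^{(n)}(t)\big]\Rightarrow\frac{J^*(F^*(t))}{1-G(F^*(t))}.\tag{3.4}$$

The proof also shows that the three limits hold jointly if the sign of the right-hand side of (3.4) is reversed.

## 4. Work behind the frontier.

This section is entirely pathwise. Let $\Delta_n\triangleq\widehat{\mathcal W}^{(n)}(t)(-\infty,F_n]$ be the scaled work at or behind the frontier. Customers beyond the frontier have received no service, so

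$$W_n=V_n(F_n)+\Delta_n,\qquad 0\le\widehat{\mathcal W}^{(n)}(t)(y,\infty)-V_n(y\vee F_n)\le\Delta_n.\tag{4.1}$$

To bound $\Delta_n$, we introduce, for $y\le y^*$,

$$V_n^0(y)\triangleq\frac1{\sqrt n}\sum_jv_j\,\mathbb I_{\{nt-\sqrt n(y^*-y)<S_j\le nt\}},\qquad J_n^0(y)\triangleq n^{1/4}[V_n^0(y)-(y^*-y)].\tag{4.2}$$

These are the processes $V_n$ and $J_n$ of the system in which every initial lead time equals $\sqrt n\,y^*$.

**LEMMA 4.1.** *For every $n$,*

$$n^{1/4}\Delta_n\le\sup_{F_n\le y\le y^*}\big[J_n^0(y)-J_n(y)-n^{1/4}H(y)\big]+J_n(F_n-)-J_n(F_n).\tag{4.3}$$

PROOF. Write $T=nt$, $c=\sqrt n\,y^*$ and $\Phi=\Phi^{(n)}(T)=T+\sqrt nF_n$. Call a customer *urgent* if its deadline is strictly less than $\Phi$. Let $U(s)$ be the urgent work present at time $s$.

There is a time $\sigma\in[\Phi-c,T]$ with $U(\sigma)=0$. If $\Phi=c$, take $\sigma=0$. Otherwise a customer with deadline $\Phi$ was in service at some time $\sigma\le T$. The EDF rule gives $U(\sigma)=0$. Since initial lead times are at most $c$, this customer arrived no earlier than $\Phi-c$.

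Let $\tau=\sup\{s\in[\sigma,T]:U(s)=0\}$, and take any $s\in[\sigma,\tau]$ with $U(s)=0$. Write $s=T-\sqrt n(y^*-y)$. Since $\Phi-c\le s\le T$, we have $F_n\le y\le y^*$.

The total work arriving in $(s,T]$ is $\sqrt n\,V_n^0(y)$. The customers counted in $V_n(y)$ have deadlines greater than $T+\sqrt n\,y=s+c$. Hence they arrived after time $s$, and they are not urgent because $s+c\ge\Phi$. The urgent work arriving in $(s,T]$ is therefore at most $\sqrt n\,[V_n^0(y)-V_n(y)]$. The server works on urgent customers throughout $(\tau,T]$, so

$$\begin{aligned}U(T)&\le\sqrt n\,[V_n^0(y)-V_n(y)]-(T-\tau)\\&=n^{1/4}\big[J_n^0(y)-J_n(y)-n^{1/4}H(y)\big]+(\tau-s).\end{aligned}$$

We may take $\tau-s$ arbitrarily small, so $n^{-1/4}U(T)$ is bounded by the supremum in (4.3).

The rest of $\sqrt n\,\Delta_n$ belongs to customers whose deadline equals $\Phi$. It is at most $\sqrt n\,[V_n(F_n-)-V_n(F_n)]$, which equals $n^{1/4}[J_n(F_n-)-J_n(F_n)]$ because $H$ is continuous. □

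## 5. Fluctuations of the workload arrival measure.

The goal of this section is the following result, in which the queue discipline plays no role.

**PROPOSITION 5.1.** *We have $(J_n,W_n)\Rightarrow(J^*,W^*(t))$ in $D(-\infty,y^*]\times\mathbb R$.*

Fix $y_0<y^*$ and consider only $y\in[y_0,y^*]$. Put $K=y^*-y_0$ and $T_0=nt-K\sqrt n$, with $n$ so large that $T_0>0$. Let $\mathcal R$ be the set of customers arriving in $(T_0,nt]$. For $j\in\mathcal R$, the scaled age and scaled lead time at time $nt$ are

$$a_j\triangleq\frac{nt-S_j}{\sqrt n}\in[0,K),\qquad\xi_j\triangleq\frac{L_j}{\sqrt n}-a_j.$$

Earlier customers have scaled lead times at most $y_0$, so

$$V_n(y)=n^{-1/2}\sum_{j\in\mathcal R}v_j\,\mathbb I_{\{\xi_j>y\}}.\tag{5.1}$$

Let $\mathcal G_n$ be generated by all the arrival times and by the service times of the customers arriving in $[0,T_0]$. Given $\mathcal G_n$, the pairs $(v_j,L_j)$, $j\in\mathcal R$, are independent and have their original law. The variable $W_n^\circ\triangleq\widehat W^{(n)}(t-K/\sqrt n)$ is $\mathcal G_n$-measurable. By (F1) and the continuity of $W^*$,

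$$W_n-W_n^\circ\xrightarrow{P}0.\tag{5.2}$$

### 5.1. *Asymptotic analysis for the conditional mean.*

Define

$$Z_n(y)\triangleq\mathbb E[J_n(y)\mid\mathcal G_n]=\frac{n^{-1/4}}{\mu^{(n)}}\sum_{j\in\mathcal R}\overline G(y+a_j)-n^{1/4}H(y).$$

**LEMMA 5.2.** *We have $(Z_n,W_n^\circ)\Rightarrow(Z,W^*(t))$, where $Z$ is a continuous mean-zero Gaussian process, independent of $W^*(t)$, whose covariance is the first term of (3.1). Moreover, for every bounded function $f$ on $[0,K]$ with at most countably many discontinuities,*

$$n^{-1/2}\sum_{j\in\mathcal R}f(a_j)\xrightarrow{P}\lambda\int_0^Kf(x)\,dx.\tag{5.3}$$

PROOF. For $0\le x\le K$, let

$$N_n(x)\triangleq n^{-1/4}\big[A^{(n)}(T_0+\sqrt n\,x)-A^{(n)}(T_0)-\lambda^{(n)}\sqrt n\,x\big].$$

Let $T_0+\theta$ be the first arrival time after $T_0$, and define $N_n'$ in the same way with $T_0+\theta$ in place of $T_0$. The renewal process restarts at $T_0+\theta$. Hence $N_n'$ is independent of $W_n^\circ$ and has the law of the process in (F2). Counting arrivals gives

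$$\big|N_n(x)-N_n'\big((x-\theta/\sqrt n)^+\big)\big|\le n^{-1/4}(1+\lambda^{(n)}\theta).$$

By (F3), $\mathbb E\theta$ is bounded in $n$. Since the limit in (F2) is continuous, $\|N_n-N_n'\|\to0$ in probability. Thus

$$(N_n,W_n^\circ)\Rightarrow(N,W^*(t)),\tag{5.4}$$

where $N$ is a driftless Brownian motion with variance $\alpha^2\lambda^3$ per unit time, independent of $W^*(t)$.

For $0\le x\le K$,

$$\#\{j\in\mathcal R:a_j<x\}=\lambda^{(n)}\sqrt n\,x+n^{1/4}[N_n(K)-N_n(K-x)].\tag{5.5}$$

Therefore the measure $n^{-1/2}\sum_{j\in\mathcal R}\delta_{a_j}$ converges weakly, in probability, to $\lambda$ times Lebesgue measure on $[0,K]$. This gives (5.3).

Next, $\overline G(y+a_j)=\int\mathbb I_{\{a_j<(\ell-y)^+\}}\,dG(\ell)$. Summing over $j$ and using (5.5) and (2.1), we get

$$Z_n(y)=\frac1{\mu^{(n)}}\int\big[N_n(K)-N_n(K-(\ell-y)^+)\big]\,dG(\ell)+n^{1/4}(\rho^{(n)}-1)H(y).$$

The last term tends to zero uniformly by (2.2). The integral is a linear map of $N_n$ that is bounded in the supremum norm and preserves continuity. So (5.4) gives the asserted convergence, with

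$$Z(y)=\frac1\mu\int\big[N(K)-N(K-(\ell-y)^+)\big]\,dG(\ell).$$

The process $N(K)-N(K-\cdot)$ is a Brownian motion with the same variance as $N$, and $\alpha^2\lambda^3/\mu^2=\alpha^2\lambda\rho^2$. Hence $Z$ has the stated covariance. □

### 5.2. *A maximal inequality.*

**LEMMA 5.3.** *Let $(w_j,\xi_j)$ be finitely many independent random pairs with $0\le w_j\le c$. For $a\le y\le b$, put*

$$X(y)=\sum_jw_j\,\mathbb I_{\{a<\xi_j\le y\}},\qquad q=\sum_j\mathbb E[w_j^2;\,a<\xi_j\le b].$$

*Then $\mathbb E\|X-\mathbb EX\|^4\le160\,q(q+c^2)$.*

PROOF. Construct $X'$ from an independent copy of the pairs. Let $\varepsilon_j$ be independent fair signs, independent of everything else, and put $\widetilde X(y)=\sum_j\varepsilon_jw_j\mathbb I_{\{a<\xi_j\le y\}}$. Multiplying the $j$th term of $X-X'$ by $\varepsilon_j$, for every $j$, does not change the law of $X-X'$. The inequalities of Jensen and Minkowski therefore give

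$$\mathbb E\|X-\mathbb EX\|^4\le\mathbb E\|X-X'\|^4\le16\,\mathbb E\|\widetilde X\|^4.$$

Condition on the pairs, and list the indices with $a<\xi_j\le b$ in nondecreasing order of $\xi_j$. Every value of $\widetilde X$ is a partial sum of the independent centered variables $\varepsilon_jw_j$ in this order. The full sum has conditional fourth moment at most $3Q^2$, where $Q=\sum_jw_j^2\mathbb I_{\{a<\xi_j\le b\}}$. By Doob's inequality,

$$\mathbb E\|\widetilde X\|^4\le3(4/3)^4\,\mathbb EQ^2\le10\,\mathbb EQ^2.$$

Finally, $\mathbb EQ^2=q^2+\operatorname{Var}Q\le q^2+c^2q$. □

### 5.3. *Asymptotic analysis for $(J_n,W_n)$.*

PROOF OF PROPOSITION 5.1. *Truncation.* Since $\mathbb Ev_1$ is bounded, (2.3) implies $\mathbb E[v_1^2;\,v_1>cn^{1/4}]\to0$ for every $c>0$. We can therefore choose $c_n\downarrow0$ so slowly that

$$\kappa_n\triangleq c_n^{-1}\,\mathbb E[v_1^2;\,v_1>c_nn^{1/4}]\to0.$$

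Put $\bar v_j=v_j\mathbb I_{\{v_j\le c_nn^{1/4}\}}$ and $w_j=n^{-1/4}\bar v_j$. Then $0\le w_j\le c_n$, $\mathbb E\bar v_1\to\mu^{-1}$ and $\mathbb E\bar v_1^2\to\beta^2+\mu^{-2}$. Define

$$M_n(y)\triangleq\sum_{j\in\mathcal R}\Big(w_j\mathbb I_{\{\xi_j>y\}}-\mathbb E[w_j\mathbb I_{\{\xi_j>y\}}\mid\mathcal G_n]\Big).$$

By (5.1), and by (5.3) with $f=1$,

$$\mathbb E\big[\|J_n-Z_n-M_n\|\bigm|\mathcal G_n\big]\le2n^{-1/4}|\mathcal R|\,\mathbb E[v_1-\bar v_1]\le2n^{-1/2}|\mathcal R|\,\kappa_n\xrightarrow{P}0.\tag{5.6}$$

*Tightness.* Divide $[y_0,y^*]$ into $r$ intervals $[b_{i-1},b_i]$ of length $\delta=K/r$. With $C=\lambda(\beta^2+\mu^{-2})$, (5.3) gives

$$\begin{aligned}q_{n,i}&\triangleq\sum_{j\in\mathcal R}\mathbb E[w_j^2;\,b_{i-1}<\xi_j\le b_i\mid\mathcal G_n]\\&=\frac{\mathbb E\bar v_1^2}{\sqrt n}\sum_{j\in\mathcal R}\big[\overline G(b_{i-1}+a_j)-\overline G(b_i+a_j)\big]\xrightarrow{P}C\,[H(b_{i-1})-H(b_i)]\le C\delta.\end{aligned}$$

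If $\omega(M_n,\delta)>3\eta$, then $|M_n(y)-M_n(b_{i-1})|>\eta$ for some $i$ and some $y\in[b_{i-1},b_i]$. Applying Lemma 5.3 conditionally on each interval, we obtain

$$\mathbb P\{\omega(M_n,\delta)>3\eta\mid\mathcal G_n\}\le160\,\eta^{-4}\sum_{i=1}^rq_{n,i}(q_{n,i}+c_n^2).$$

The left-hand side is at most 1, so bounded convergence yields

$$\limsup_{n\to\infty}\mathbb P\{\omega(M_n,\delta)>3\eta\}\le160\,\eta^{-4}C^2K\delta.$$

Since $M_n(y^*)=0$, (F4) shows that $\{M_n\}$ is tight and that its limits are continuous.

*Identification of the limit.* For $y\le z$, the conditional covariance of $M_n(y)$ and $M_n(z)$ is

$$n^{-1/2}\sum_{j\in\mathcal R}\big[\mathbb E\bar v_1^2-(\mathbb E\bar v_1)^2\,\overline G(y+a_j)\big]\overline G(z+a_j).$$

By (5.3), this converges in probability to the second term of (3.1), which we denote by $\Gamma(y,z)=\Gamma(z,y)$.

Given $\mathcal G_n$, a linear combination $\sum_ks_kM_n(y_k)$ is a sum of independent centered terms, each bounded by $c_n\sum_k|s_k|\to0$. Apply Lindeberg's theorem along subsequences on which the conditional variance converges almost surely. This gives

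$$\mathbb E\Big[\exp\Big(i\sum_ks_kM_n(y_k)\Big)\Bigm|\mathcal G_n\Big]\xrightarrow{P}\exp\Big(-\frac12\sum_{k,l}s_ks_l\,\Gamma(y_k,y_l)\Big).\tag{5.7}$$

Multiply (5.7) by a bounded continuous function of the $\mathcal G_n$-measurable pair $(Z_n,W_n^\circ)$ and take expectations. Together with tightness and Lemma 5.2, this shows that

$$(M_n,Z_n,W_n^\circ)\Rightarrow(M,Z,W^*(t)),$$

where the three limits are independent and $M$ is a continuous mean-zero Gaussian process with covariance $\Gamma$.

By (5.2) and (5.6), $(J_n,W_n)\Rightarrow(Z+M,W^*(t))$ on $[y_0,y^*]$, and $Z+M$ has covariance (3.1). These laws are consistent as $y_0$ varies. They therefore define $J^*$ on $(-\infty,y^*]$, and the proposition follows. □

## 6. Proofs of the main results.

We first combine Sections 4 and 5.

**LEMMA 6.1.** *We have $(J_n,W_n,F_n,n^{1/4}\Delta_n)\Rightarrow(J^*,W^*(t),F^*(t),0)$.*

PROOF. If $F_n<y_0$, then $V_n(y_0)\le V_n(F_n)\le W_n$ by (4.1). Proposition 5.1 thus gives

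$$\limsup_{n\to\infty}\mathbb P\{F_n<y_0\}\le\mathbb P\{W^*(t)\ge H(y_0)\},$$

which tends to zero as $y_0\to-\infty$. Since $F_n\le y^*$, the sequence $\{F_n\}$ is tight.

Proposition 5.1 also applies with $G$ replaced by $\mathbb I_{[y^*,\infty)}$. Hence each of $J_n$ and $J_n^0$ converges weakly to a continuous process that vanishes at $y^*$. On $\{F_n>y_0\}$, and for $0<\delta<y^*-y_0$, the supremum in (4.3) is at most the larger of

$$\sup_{y^*-\delta\le y\le y^*}(|J_n^0(y)|+|J_n(y)|)\quad\text{and}\quad\sup_{y_0\le y\le y^*}(|J_n^0(y)|+|J_n(y)|)-n^{1/4}H(y^*-\delta).$$

The second quantity tends to $-\infty$ in probability, because $H(y^*-\delta)>0$. The first tends to zero in probability when $n\to\infty$ and then $\delta\downarrow0$. The remaining term in (4.3) is bounded by the largest jump of $J_n$ on $[y_0,y^*]$, which also tends to zero in probability. Letting $y_0\to-\infty$, we conclude that $n^{1/4}\Delta_n\to0$ in probability.

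By (4.1),

$$n^{1/4}[W_n-H(F_n)]=J_n(F_n)+n^{1/4}\Delta_n,\tag{6.1}$$

and the right-hand side is tight. Thus $(J_n,W_n,H(F_n))\Rightarrow(J^*,W^*(t),W^*(t))$. It remains to apply the continuous map $H^{-1}$ to the last coordinate. □

By (4.1), the left-hand side of (3.2) differs from

$$h_n(y)\triangleq J_n(y\vee F_n)$$

by at most $n^{1/4}\Delta_n$, uniformly in $y$. Put $\widetilde F_n=H^{-1}(W_n)$. The left-hand side of (3.3) differs by the same amount from $h_n-g_n$, where

$$g_n(y)\triangleq n^{1/4}[H(y\vee\widetilde F_n)-H(y\vee F_n)].$$

It suffices, then, to find the limits of $h_n$, $h_n-g_n$ and $n^{1/4}(\widetilde F_n-F_n)$, all of which are functions of the vector in Lemma 6.1. By Skorohod's representation theorem, we may assume that this vector converges almost surely. Write $F^*=F^*(t)$. Then $J_n\to J^*$ uniformly on compact sets, $F_n\to F^*$ and $\widetilde F_n\to F^*$. By (6.1),

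$$d_n\triangleq n^{1/4}[H(\widetilde F_n)-H(F_n)]\to J^*(F^*).\tag{6.2}$$

PROOF OF THEOREM 3.1. Since $J^*$ is continuous, $h_n$ converges uniformly to the continuous function $J^*(\,\cdot\vee F^*)$. □

PROOF OF THEOREM 3.2. The function $g_n$ equals $d_n$ for $y\le F_n\wedge\widetilde F_n$, equals $0$ for $y\ge F_n\vee\widetilde F_n$, and is monotone in between. By (6.2), $g_n(y)\to J^*(F^*)\mathbb I_{\{y<F^*\}}$ for every $y\ne F^*$. By (F5), this convergence holds in $M_1$. Since $h_n$ has a continuous uniform limit, (F5) also gives

$$h_n(y)-g_n(y)\to J^*(y\vee F^*)-J^*(F^*)\,\mathbb I_{\{y<F^*\}}=J^*(y)\,\mathbb I_{\{F^*\le y\}}$$

in the $M_1$ topology. □

PROOF OF PROPOSITION 3.3. By (2.1), $d_n=-n^{1/4}(\widetilde F_n-F_n)\,p_n$ for some $p_n$ between $\overline G(F_n)$ and $\overline G(\widetilde F_n)$. Almost surely, $G$ is continuous at $F^*$ and $\overline G(F^*)>0$. Hence $p_n\to\overline G(F^*)$ and, by (6.2),

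$$n^{1/4}(\widetilde F_n-F_n)\to-\frac{J^*(F^*)}{1-G(F^*)}.$$

The process $J^*$ is symmetric and independent of $F^*$, so removing the minus sign does not change the law of the limit. □

## 7. The first-in-first-out case.

When $G=\mathbb I_{[y^*,\infty)}$, customers are served in order of arrival, $H(y)=y^*-y$ for $y\le y^*$, and $J_n=J_n^0$. The supremum in (4.3) is then zero, and Lemma 4.1 says that the work at or behind the frontier is at most the service time of the customer at the frontier. The covariance (3.1) becomes $\lambda(\alpha^2\rho^2+\beta^2)(y^*-y\vee z)$. Thus $J^*$ is a Brownian motion run backward from $y^*$, as found in [8].

## REFERENCES

[1] ATAR, R., BISWAS, A., KASPI, H. and RAMANAN, K. (2018). A Skorokhod map on measure-valued paths with applications to priority queues. *Ann. Appl. Probab.* **28** 418–481.

[2] BICKEL, P. J. and WICHURA, M. J. (1971). Convergence criteria for multiparameter stochastic processes and some applications. *Ann. Math. Statist.* **42** 1656–1670.

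[3] BILLINGSLEY, P. (1968). *Convergence of Probability Measures.* Wiley, New York.

[4] DOYTCHINOV, B., LEHOCZKY, J. and SHREVE, S. (2001). Real-time queues in heavy traffic with earliest-deadline-first queue discipline. *Ann. Appl. Probab.* **11** 332–378.

[5] IGLEHART, D. and WHITT, W. (1970). Multiple channel queues in heavy traffic. I. *Adv. in Appl. Probab.* **2** 150–177.

[6] IKSANOV, A., JEDIDI, W. and BOUZEFFOUR, F. (2016). Functional limit theorems for the number of busy servers in a $G/G/\infty$ queue. arXiv:1610.08662.

[7] KRICHAGINA, E. V. and PUHALSKII, A. A. (1997). A heavy-traffic analysis of a closed queueing system with a $GI/\infty$ service center. *Queueing Syst.* **25** 235–280.

[8] KRUK, Ł., LEHOCZKY, J. and SHREVE, S. (2003). Second-order approximation for the customer time in queue distribution under the FIFO service discipline. *Annales UMCS Informatica AI* **1** 37–48.

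[9] KRUK, Ł., LEHOCZKY, J. and SHREVE, S. (2006). Accuracy of state space collapse for earliest-deadline-first queues. *Ann. Appl. Probab.* **16** 516–561.

[10] LORDEN, G. (1970). On excess over the boundary. *Ann. Math. Statist.* **41** 520–527.

[11] MARCUS, M. B. and ZINN, J. (1984). The bounded law of the iterated logarithm for the weighted empirical distribution process in the non-i.i.d. case. *Ann. Probab.* **12** 335–360.

[12] PANG, G. and WHITT, W. (2010). Two-parameter heavy-traffic limits for infinite-server queues. *Queueing Syst.* **65** 325–364.

[13] PROKHOROV, YU. (1956). Convergence of random processes and limit theorems in probability theory. *Theory Probab. Appl.* **1** 157–214.

[14] WHITT, W. (2002). *Stochastic-Process Limits.* Springer, New York.
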